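# Optimal quantum segmentation of NEQR images with a local adaptive threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang and Liu proposed an $O(n^2+q)$-gate algorithm that segments a $2^n\times2^n$ NEQR image of bit depth $q$ with a local median threshold. The cost of this task depends on how the image is supplied, and we determine it in both standard cases. Write $N=4^n$ and $L=2^q$, and fix a window of $k$ pixels. If the circuit that loads the image can be called, $\Theta(q+\min\{n,\log(1/\varepsilon)\})$ further gates are necessary and sufficient for error $\varepsilon$. If only the NEQR state is supplied, we give an algorithm that prepares the segmented state from $O(\min\{N,LN^{1-1/k}\})$ copies, and prove that this is optimal at small constant error. At fixed bit depth we extend the result to every local operation: an operation of degree $D$ takes $\Theta(N^{1-1/D})$ copies, and the output can be exact. For the five-pixel cross, the segmented state takes $\Theta(N^{4/5})$ copies and one random labelled pixel takes $\Theta(N^{3/4})$.

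## 1. Introduction

Quantum image processing stores an image in a superposition and aims to treat all its pixels at once. The novel enhanced quantum representation (NEQR) [1] is widely used for this, because gray values are basis states and can be compared by reversible arithmetic.

Early segmentation circuits used one or two global thresholds [2,3]. Wang and Liu [4] introduced a threshold derived from the median of a window, which is better suited to uneven illumination. They gather the window by cyclic shifts, sort it, and report $O(n^2+q)$ gates, with state preparation not counted. Linear-size shifts reduce such counts to $O(n+q)$, as a 2026 review records for the median filter [5].

These counts require several gray values to be attached to one position register. Shifting a single NEQR state does not achieve this. Qualitative objections to such steps appear in [6,7], and it is known that quantum examples cannot replace membership queries [8]. One must either call the loading circuit again or consume more copies of the image. The number of copies needed for segmentation has, to our knowledge, not been determined.

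Several works come close to this question. Holmes et al. [9] multiply states entrywise by postselection, which for $k$ flat states succeeds with probability $N^{1-k}$. Renders et al. [10] transform amplitudes from copies by density matrix exponentiation. Bhateja et al. [11] prepare entrywise products by matching stored copies coherently, using preparation and reflection oracles. Caro et al. [12] proved a birthday-type copy lower bound for a testing problem.

The closest work is by Ye, Ma and Chen [13], who determine the copy complexity of estimating spatial averages of local functions. For the cross window at fixed $q$, their Theorem 2 gives $\Theta(N^{2/3})$ copies for the foreground fraction. This leaves the cost of the segmented state between $\Omega(N^{2/3})$ and the $O(N)$ copies used by measuring the image.

The contributions of this paper are as follows.

- A segmentation algorithm is given that needs only copies of the NEQR state. It uses $O(\min\{N,LN^{1-1/k}\})$ of them, and a lower bound matches this in both $N$ and $L$ (Theorem 1).
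- At fixed bit depth, the copy complexity is determined for every local operation. Its degree governs the output state, and its sum-of-squares degree governs a measured pixel (Theorem 2).
- With calls to the loading circuit, the gate count is reduced to $O(q+\min\{n,\log(1/\varepsilon)\})$ and shown to be optimal (Theorem 3). At fixed error it does not grow with the image.

Sect. 2 fixes the models. Sect. 3 describes the operations and the algorithms. Sect. 4 proves the complexity bounds, and Sect. 5 concludes. All results are analytical.

## 2. Preliminaries

### 2.1 Quantum gates

We count operations on at most three qubits, including measurements and resets. Reversible addition and comparison of $\ell$-bit integers take $O(\ell)$ gates and depth $O(\log\ell)$ with clean ancillas [14]. Lower bounds on copies allow arbitrary quantum channels.

### 2.2 NEQR model

Let $G=\mathbb Z_{2^n}^2$, $N=4^n$, $L=2^q$ and $\Sigma=\{0,\dots,L-1\}$. An image $f:G\to\Sigma$ is stored as

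$$|f\rangle=\frac1{\sqrt N}\sum_{x\in G}|f(x)\rangle_C\,|x\rangle_P .$$

In the **copy model** an algorithm receives $|f\rangle^{\otimes t}$ and nothing else about $f$. In the **loader model** it receives $|f\rangle$ and may apply $|c\rangle_C|x\rangle_P\mapsto|c\oplus f(x)\rangle_C|x\rangle_P$ to these two registers. Its output is then $P$ together with one designated qubit.

An algorithm with target image $g$ has **error at most $\varepsilon$** if, for every input image, its output $\rho$ satisfies $\langle g|\rho|g\rangle\ge1-\varepsilon$. In that case every projector $\Pi$ satisfies

$$\sqrt{\operatorname{tr}\Pi\rho}\ \ge\ \sqrt{1-\varepsilon}\,\big\|\Pi|g\rangle\big\|-\sqrt\varepsilon. \tag{1}$$

To see this, purify $\rho$ and split the purification into its component along $|g\rangle$ and a remainder of norm at most $\sqrt\varepsilon$.

### 2.3 The local adaptive threshold

Fix a window $W\subset\mathbb Z^2$ of $k$ offsets, with $0\in W$ and all coordinates in $[-r,r]$. Assume $2^n>2r$. Boundaries are cyclic, as in [4], and implied constants may depend on $W$.

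Write $f_x=(f(x+w))_{w\in W}$. A **local rule** is a map $F$ from $\Sigma^W$ to a finite set of labels. It produces the image $g(x)=F(f_x)$.

For the **threshold rule**, let $k=2m+1\ge3$ and let $Z$ be an integer with $0\le Z<L/2$. Set $g(x)=0$ if $f(x)<\operatorname{median}(f_x)-Z$, and $g(x)=1$ otherwise. The centre never exceeds $f(x)+Z$, so

$$g(x)=0\iff\text{at least $m+1$ of the $2m$ neighbours exceed }f(x)+Z. \tag{2}$$

The cross window of [4] has $k=5$.

A window meets at most $k^2$ of its translates. Hence any set of centres has a subset, of relative size at least $1/k^2$, whose windows are disjoint. We fix $M=\lceil N/k^2\rceil$ disjoint windows $x_1+W,\dots,x_M+W$ and call them **blocks**.

## 3. The segmentation algorithm and its circuit implementation

### 3.1 The quantum operations

**(1) Cyclic shift.** Subtracting $w$ from the position takes $O(n)$ gates and turns $|f\rangle$ into $N^{-1/2}\sum_x|f(x+w)\rangle|x\rangle$. Copying $C$ by CNOT gates beforehand only repeats the same gray value. To bring different pixels together we will use different copies.

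**(2) Threshold.** By (2), sorting is unnecessary. Add $Z$ to the centre in a $(q+1)$-bit register and compare the sum with each neighbour. Write the label into a fresh qubit and undo the arithmetic. This takes $O(q)$ gates.

**(3) Alignment measurement.** Consider $k$ lists, indexed by $W$, each containing $s\le N$ copies. In a computational basis state, call a position **aligned** if it occurs exactly once in every list. Its **tuple** consists of the $k$ copies that carry it. The alignment measurement is the projective measurement whose outcome is the set $\mathcal T$ of tuples. It reports which copies belong together, but not their position.

To implement it, sort the records (position, list, index) with a reversible Batcher network [15]. An aligned position appears as a run of exactly $k$ records from different lists, and $k+2$ consecutive records suffice to recognize one. Tag each record of such a run with the index of its member from list $0$, and leave other tags blank.

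Sort again by (list, index), so that each tag returns to a fixed place. Copy the tags, reverse the computation, and measure the copied tags. They carry exactly the information $\mathcal T$. There are $O(s\log^2s)$ comparisons of $O(n)$-bit records, so the cost is $O(sn^3)$ gates.

**(4) Gray-value erasure.** Measure the $kq$ gray qubits of a tuple in the Hadamard basis. Outcome $e\in\{0,1\}^{kq}$ multiplies a branch with gray values $c$ by $L^{-k/2}(-1)^{e\cdot c}$. For $e=0$ the gray values are removed without leaving a phase.

### 3.2 The quantum segmentation algorithm

We shift each list by its own offset. An aligned tuple then holds a complete window. A prescribed tuple is aligned with probability only about $N^{1-k}$, but there are $s^k$ candidates, and the alignment measurement examines all of them.

An erasure succeeds with probability $L^{-k}$, so about $L^k$ aligned tuples are needed. Their number grows like $s^k$, so obtaining this many costs only a factor $L$ in copies. We take

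$$s=\big\lceil 2LN^{1-1/k}\big\rceil .$$

### 3.3 Quantum circuit implementation

In the copy model, one round has four steps.

**Step 1.** Arrange $ks$ copies of $|f\rangle$ in $k$ lists. Shift every copy in list $w$ by $w$.

**Step 2.** Perform the alignment measurement.

**Step 3.** For each tuple in $\mathcal T$, compute its label into a fresh qubit and apply the erasure.

**Step 4.** If no erasure returned $e=0$, report failure. Otherwise take the first tuple $\tau$ that did. Clear $k-1$ of its equal position registers by CNOT gates, and measure all registers outside $\tau$ in the computational basis. Output the label and the remaining position register of $\tau$.

In the loader model, alignment is unnecessary. Swap $C$ into a work register. For each $w\ne0$, add $w$ to $P$, call the loader, swap $C$ into a new work register, and subtract $w$ from $P$. Compute the label and reverse all the loading. A final call clears $C$, for a total of $2k-1$ calls.

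We perform these additions only on the lowest $\ell$ bits of each coordinate, with $\ell$ chosen in Sect. 4.4. Cutting long carries is a familiar device in approximate quantum arithmetic [16].

## 4. Complexity and optimality analysis

### 4.1 Complexity of the algorithm

**Theorem 1.** *Fix $W$ and $0<\varepsilon<1$. In the copy model, the threshold rule can be applied with error at most $\varepsilon$ using*

$$O\big(\min\{N,\ LN^{1-1/k}\}\big)$$

*copies and $O(n^3+q)$ gates per copy. If $\varepsilon\le1/(576k^3)$, every algorithm with error at most $\varepsilon$ uses at least*

$$\min\Big\{\frac{N}{576k^5}-1,\ \frac{LN^{1-1/k}}{100}\Big\}$$

*copies. Both bounds are uniform in $n$, $q$ and $Z$.*

The upper bound rests on the analysis of one round.

**Lemma 1.** *If $s\le N/2$, a round succeeds with probability at least $1/2$. On success it outputs*

$$\frac1{\sqrt{N-|Y|}}\sum_{x\notin Y}|g(x)\rangle|x\rangle \tag{3}$$

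*for a known set $Y$ with $|Y|<ks$. This state has infidelity $|Y|/N$ with $|g\rangle$.*

*Proof.* After Step 1 the state is a uniform superposition over all arrays of $ks$ positions. The gray values are determined by the positions.

Fix all the outcomes of a successful round, and let $Y$ be the set of positions measured in Step 4. With these positions fixed, $\tau$ belongs to $\mathcal T$ exactly when its copies share a position $x\notin Y$. The other tuples in $\mathcal T$ are the same for every such $x$.

Thus the surviving branches are indexed by all $x\notin Y$. In branch $x$, the tuple holds $f_x$, so its label is $g(x)$. Its erasure contributes the constant $L^{-k/2}$, and the other erasures contribute factors independent of $x$. This proves (3).

To compute the success probability we may measure all positions first, because Steps 2 and 3 commute with that measurement. The positions are then independent and uniform. Each aligned tuple returns $e=0$ independently with probability $L^{-k}$. Let $J$ count the tuples that do.

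A given position occurs exactly once in a given list with probability

$$p=\frac sN\Big(1-\frac1N\Big)^{s-1}\ge\frac{s}{2N}.$$

Hence $\mu:=\mathbb EJ=Np^kL^{-k}\ge1$. Two given positions both occur exactly once in a given list with probability

$$\frac{s(s-1)}{N^2}\Big(1-\frac2N\Big)^{s-2}\le p^2,$$

since $1-1/s\le1-2/N\le(1-1/N)^2$. It follows that $\mathbb E[J(J-1)]\le\mu^2$. By Cauchy–Schwarz,

$$\Pr[J\ge1]\ge\frac{\mu^2}{\mu^2+\mu}\ge\frac12. \qquad\square$$

*Proof of the upper bound in Theorem 1.* Suppose $ks/N\le\varepsilon/2$. Run $\lceil\log_2(2/\varepsilon)\rceil$ rounds and keep the first success. Failure and infidelity each contribute at most $\varepsilon/2$. Sect. 3.1 gives the gate count.

Otherwise $N=O(LN^{1-1/k})$. Measure $\lceil N\ln(2k/\varepsilon)\rceil$ copies. The expected fraction of windows with an unseen pixel is at most $\varepsilon/2$. Label the complete windows correctly and the others arbitrarily, and prepare that binary image with $O(nN)$ gates [1]. A fraction $\delta$ of wrong labels gives fidelity $(1-\delta)^2\ge1-2\delta$, so the error is at most $\varepsilon$. $\square$

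### 4.2 Optimality of the number of copies

We expand the input in characters of a random image, in the spirit of Zhandry's recording method [17]. The target contains a component that depends on a whole window. We show that an algorithm can produce it only when the copies record the corresponding character on some block.

**Lemma 2.** *Let $F$ be a local rule and $b$ a label. Let $A$ be a finite abelian group, let $\iota_w:A\to\Sigma$ be injective for each $w\in W$, and put $\iota(a)=(\iota_w(a_w))_w$. Let $T$ be a character of $A^W$ that is nontrivial in exactly $D\ge1$ coordinates, and set*

$$\gamma=\Big|\mathbb E_{a\in A^W}\,\overline{T(a)}\,\mathbf 1[F(\iota(a))=b]\Big|.$$

*Any algorithm with $t$ copies and error at most $\varepsilon$ satisfies*

$$\gamma\sqrt{\frac{(1-\varepsilon)M}{N}}-\sqrt\varepsilon\ \le\ \sqrt{\frac{t+1}{M}}+\sqrt{M\Big(\frac{t}{|A|N}\Big)^{D}}. \tag{4}$$

*Proof.* Choose $a^1,\dots,a^M\in A^W$ independently and uniformly. Fill block $j$ with $\iota(a^j)$, and set all other pixels to $0$. Let $\rho_f$ be the output on this image, and define the unit vector

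$$|\theta_f\rangle=\frac1{\sqrt M}\sum_{j=1}^MT(a^j)\,|b\rangle|x_j\rangle .$$

Then $|\mathbb E\langle\theta_f|g\rangle|=\gamma\sqrt{M/N}$. By (1) and Jensen's inequality, the left side of (4) is at most $(\mathbb E\langle\theta_f|\rho_f|\theta_f\rangle)^{1/2}$. We bound this quantity from above.

*Expansion of the input.* For characters $\chi$ of $A$, the vectors $|\chi\rangle_w=|A|^{-1/2}\sum_{\alpha\in A}\overline{\chi(\alpha)}\,|\iota_w(\alpha)\rangle$ are orthonormal, and

$$|\iota_w(\alpha)\rangle=|A|^{-1/2}\sum_\chi\chi(\alpha)|\chi\rangle_w .$$

In this basis each copy specifies a uniform position and, if that position lies in a block, a uniform character. Multiplying the characters of all copies site by site gives a character $S=(S_1,\dots,S_M)$ of $(A^W)^M$. Grouping basis vectors by $S$ yields

$$|f\rangle^{\otimes t}=\sum_SS(a^1,\dots,a^M)\,|\phi_S\rangle,$$

where the $\phi_S$ are mutually orthogonal and independent of $f$.

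The numbers $p_S=\|\phi_S\|^2$ form the distribution of $S$ under this random choice of positions and characters. They have two properties.

(i) If $p_S>0$, then $S$ is nontrivial on at most $t$ blocks.

(ii) For each $j$, $\Pr[S_j=T]\le(t/N)^D|A|^{-D}$.

For (ii), all $D$ sites where $T$ is nontrivial must be visited, which has probability at most $(t/N)^D$. Given the positions, the characters at visited sites are independent and uniform.

*Action of the algorithm.* Dilate the algorithm to an isometry $V$, and put $v_{S,j}=(\langle b|\langle x_j|\otimes I)V\phi_S$. Then $\sum_j\|v_{S,j}\|^2\le p_S$. Let $T^{(j)}$ be the character that equals $T$ on block $j$ and is trivial elsewhere. Parseval's identity gives

$$\mathbb E\langle\theta_f|\rho_f|\theta_f\rangle=\frac1M\sum_U\Big\|\sum_jv_{UT^{(j)},\,j}\Big\|^2, \tag{5}$$

where $U$ runs over the characters of $(A^W)^M$. Split the inner sum according to whether $U_j$ is trivial.

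If any term for $U$ is nonzero, then (i) shows that at most $t+1$ indices have $U_j\ne1$. By Cauchy–Schwarz,

$$\frac1M\sum_U\Big\|\sum_{j:\,U_j\ne1}v_{UT^{(j)},j}\Big\|^2\le\frac{t+1}{M}\sum_{S,j}\|v_{S,j}\|^2\le\frac{t+1}M .$$

If $U_j=1$, then $S=UT^{(j)}$ has $S_j=T$. By Cauchy–Schwarz and (ii),

$$\frac1M\sum_U\Big\|\sum_{j:\,U_j=1}v_{UT^{(j)},j}\Big\|^2\le\sum_S\sum_{j:\,S_j=T}\|v_{S,j}\|^2\le\Pr[\exists j:S_j=T]\le M\Big(\frac t{|A|N}\Big)^D .$$

The triangle inequality in (5) now proves (4). $\square$

*Proof of the lower bound in Theorem 1.* We use images in which one bit per pixel decides the labels of the block centres, while the remaining information is random texture.

Put $R=\lfloor(L-Z+2)/4\rfloor$. Since $Z\le L/2-1$, we have $R\ge1$ and $R\ge(L-Z-1)/4\ge L/8$. Take $A=\mathbb Z_2\times\mathbb Z_R$, and let $\iota_w(u,\nu)$ be element number $\nu\in\{0,\dots,R-1\}$ of the following interval.

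| Pixel | $u=0$ | $u=1$ |
|---|---|---|
| Neighbour | $[0,\ R-1]$ | $[2R-1+Z,\ 3R-2+Z]$ |
| Centre | $[3R-2+Z,\ 4R-3+Z]$ | $[R-1,\ 2R-2]$ |

All values lie in $\Sigma$, and the two intervals in each row are disjoint. A neighbour exceeds the centre plus $Z$ exactly when both have $u=1$. Denote the centre bit by $u_0$ and the neighbour bits by $u_1,\dots,u_{2m}$. By (2),

$$\mathbf 1[F=0]=u_0\cdot\mathbf 1[u_1+\dots+u_{2m}\ge m+1]. \tag{6}$$

Choose $b=0$ and $T=(-1)^{u_0+\dots+u_{2m}}$, so that $D=k$. Using $\binom{2m}m\ge4^m/(2\sqrt m)$, we get

$$\gamma=2^{-k}\Big|\sum_{i=m+1}^{2m}(-1)^i\binom{2m}{i}\Big|=2^{-k}\binom{2m-1}{m}\ge\frac1{8\sqrt m}\ge\frac1{6\sqrt k}. \tag{7}$$

Let $\beta=1/(6k^{3/2})$. Then $\gamma\sqrt{M/N}\ge\beta$ and $\varepsilon\le\beta^2/16$, so the left side of (4) is at least $\beta/2$. One of the terms on the right is therefore at least $\beta/4$.

If it is the first, then $t+1\ge N/(576k^5)$. If it is the second, then $M\le N$ gives

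$$t\ge2R\,N^{1-1/k}(576k^3)^{-1/k}\ge\frac{LN^{1-1/k}}{100},$$

because $(576k^3)^{1/k}\le25$ for $k\ge3$. $\square$

### 4.3 Other local rules and single-pixel readout

The experiment in [4] measures only a position and its label, which is a weaker task than preparing $|g\rangle$. We define **readout** with error $\varepsilon$ as producing a classical pair within total variation distance $\varepsilon$ of $(x,g(x))$, with $x$ uniform.

A function on $\Sigma^W$ has *degree at most $h$* if it is a sum of functions that each depend on at most $h$ pixels. Equivalently, its Fourier expansion over $\mathbb Z_L^W$ uses only characters that are nontrivial in at most $h$ coordinates. Let $\mathcal K_h$ be the cone of sums $\sum_i|p_i|^2$ with each $p_i$ of degree at most $h$. For a nonconstant rule $F$, define

$$D=\max_b\deg\mathbf 1[F=b],\qquad d=\min\{h:\mathbf 1[F=b]\in\mathcal K_h\text{ for all }b\}.$$

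The role of sums of squares below parallels the characterization of quantum query complexity in expectation by Kaniewski, Lee and de Wolf [18].

**Theorem 2.** *Fix $q$, $W$ and a nonconstant local rule $F$. For every sufficiently small fixed $\varepsilon>0$, in the copy model:*

*(a) preparing $|g\rangle$ takes $\Theta(N^{1-1/D})$ copies;*

*(b) readout takes $\Theta(N^{1-1/d})$ copies.*

*Both tasks can be performed without error using an expected number of copies of the stated order. The threshold rule has $D=k$ and $d=(k+3)/2$.*

The exact algorithms need an alignment that omits no positions, unlike (3).

**Lemma 3.** *Fix $h\ge1$, and let $|\varphi\rangle=N^{-1/2}\sum_x|x\rangle|\omega_x\rangle$ for unknown unit vectors $\omega_x$. From at most $\lceil hN^{1-1/h}\rceil$ copies of $\varphi$ one can prepare*

$$\frac1{\sqrt N}\sum_x|x\rangle|\omega_x\rangle^{\otimes h}$$

*exactly, with a success flag, with probability at least $3/\big(16\binom{2h-1}h\big)$.*

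*Proof.* Let $t$ be least with $\binom thN^{1-h}\ge1/4$. Since $\binom th\ge(t/h)^h$, we have $t\le\lceil hN^{1-1/h}\rceil$.

For an $h$-set $\tau$ of the $t$ copies, let $P_\tau$ project onto equality of their positions. Let $Q_\tau$ act on the other $t-h$ copies and project onto arrays in which no $h$ positions are equal.

Suppose an array is accepted by $P_\tau Q_\tau$. The position shared by $\tau$ occurs at most $2h-1$ times, and every other position occurs fewer than $h$ times. Hence the array is accepted for at most $\Gamma=\binom{2h-1}h$ choices of $\tau$. The operators $K_\tau=\Gamma^{-1/2}P_\tau Q_\tau$ thus satisfy $\sum_\tau K_\tau^\dagger K_\tau\le I$, and can be completed to a measurement by a failure outcome.

The two projectors act on different copies, so

$$K_\tau\varphi^{\otimes t}=\Gamma^{-1/2}\,(P_\tau\varphi^{\otimes h})\otimes(Q_\tau\varphi^{\otimes(t-h)}).$$

After its duplicate positions are cleared, the first factor is proportional to the required state. Its squared norm is $N^{1-h}$. By a union bound and the minimality of $t$, the second factor has squared norm at least $1-\binom{t-h}hN^{1-h}\ge3/4$. Summing over $\tau$ gives the success probability. $\square$

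*Proof of Theorem 2.*

*Upper bounds.* Shift each copy by a uniform superposition of offsets, as is done with two offsets in [13]. This gives the state $\varphi$ of Lemma 3 with $\omega_x=\omega(f_x)$, where

$$|\omega(c)\rangle=k^{-1/2}\sum_{w\in W}|w\rangle|c_w\rangle .$$

Up to a common factor, the coordinates of $\omega(c)^{\otimes h}$ are the products of $h$ indicators $\mathbf 1[c_w=v]$. Since $\sum_v\mathbf 1[c_0=v]=1$, every function of degree at most $h$ is a linear functional of $\omega(c)^{\otimes h}$.

For (a), take $h=D$. There is a fixed linear map $\Lambda$ with $\Lambda\,\omega(c)^{\otimes D}=|F(c)\rangle$ for all $c$. Apply Lemma 3 and then the measurement operator $\Lambda/\|\Lambda\|$. The latter succeeds with probability $\|\Lambda\|^{-2}$ and leaves exactly $|g\rangle$.

For (b), take $h=d$ and write $\mathbf 1[F=b]=\sum_i|p_{b,i}|^2$. Use the map

$$\Lambda\,\omega(c)^{\otimes d}=\sum_{b,i}p_{b,i}(c)\,|b,i\rangle .$$

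This is a unit vector supported on $b=F(c)$. After success, measuring $x$ and $b$ gives exactly the required distribution.

In both cases the success probability is bounded below by a constant. Repeating until success gives the exact algorithms. Stopping after $O(\log(1/\varepsilon))$ attempts gives error $\varepsilon$.

*Lower bound in (a).* Apply Lemma 2 with $A=\mathbb Z_L$ and $\iota_w$ the identity. By the definition of $D$, some $b$ and $T$ give a constant $\gamma>0$. For small $\varepsilon$, the left side of (4) is a positive constant, so $t=\Omega(N^{1-1/D})$.

*Lower bound in (b).* The cone $\mathcal K_{d-1}$ is closed. Indeed, in an orthonormal basis of the functions of degree at most $d-1$, its elements are represented by positive semidefinite matrices whose trace is the mean of the function. Convergent sequences therefore have bounded representing matrices. Consequently there are a label $b$ and a constant $\Delta>0$ such that

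$$\mathbb E_c\big|p(c)-\mathbf 1[F(c)=b]\big|\ge\Delta\qquad\text{for all }p\in\mathcal K_{d-1}. \tag{8}$$

Let $f$ be uniformly random and put $\psi_f=|f\rangle^{\otimes t}$. Let $\Pi$ project onto position arrays with at most $d-1$ entries in each block. Then

$$\eta:=\|(I-\Pi)\psi_f\|^2\le M\binom td\Big(\frac kN\Big)^d\le N\Big(\frac{kt}N\Big)^d .$$

Let $E_j$ be the algorithm's POVM element for the outcome $(x_j,b)$, and set $\pi_j(f)=\|E_j^{1/2}\Pi\psi_f\|^2$. Each coordinate of $\Pi\psi_f$ depends on at most $d-1$ pixels of block $j$. With the other pixels fixed, $\pi_j$ therefore lies in $\mathcal K_{d-1}$. By convexity, so does

$$p(c)=\frac NM\sum_j\mathbb E\big[\pi_j(f)\mid f_{x_j}=c\big].$$

Replacing $\psi_f$ by $\Pi\psi_f$ changes the outcome probabilities by at most $2\sqrt\eta$ in $\ell_1$ norm. Hence

$$\mathbb E_c\big|p(c)-\mathbf 1[F(c)=b]\big|\le\frac NM\,\mathbb E_f\sum_j\Big|\pi_j(f)-\frac{\mathbf 1[g(x_j)=b]}N\Big|\le2k^2(\varepsilon+\sqrt\eta).$$

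If $\varepsilon\le\Delta/(4k^2)$, then (8) forces $\sqrt\eta\ge\Delta/(4k^2)$. This gives $t=\Omega(N^{1-1/d})$.

*Degrees of the threshold rule.* Restricting the gray values cannot increase the degree, so (7) shows $D=k$.

To bound $d$ from below, restrict to the values $0$ and $L-1$. Let $u_0=1$ mean that the centre is $0$, and let $u_i=1$ mean that neighbour $i$ is $L-1$. Then (6) holds again. In a sum-of-squares representation of (6), each polynomial vanishes wherever (6) does. In multilinear form it equals $u_0p'(u_1,\dots,u_{2m})$, with $p'$ zero at all inputs of weight at most $m$. Such a $p'$ has no monomial of degree at most $m$, so $d\ge m+2$.

For the reverse inequality we use two published results. A quantum algorithm can decide without error whether at least $a$ of $\nu$ bits equal $1$ using $\max\{a,\nu-a+1\}$ queries [19]. The final amplitudes of an $h$-query algorithm are polynomials of degree at most $h$ in the bits [20].

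Thus the indicators of $y_1+\dots+y_{2m}\ge m+1$ and of its negation are sums of squared moduli of polynomials of degree at most $m+1$. For each centre value $v$, substitute $y_w=\mathbf 1[c_w>v+Z]$ and multiply each polynomial by $\mathbf 1[c_0=v]$. Summing the squared moduli over $v$ puts both label indicators in $\mathcal K_{m+2}$. Hence $d=m+2=(k+3)/2$. $\square$

The two-value restriction in this proof is the threshold rule for $q=1$. The readout lower bound for the threshold rule therefore holds uniformly in $q$.

### 4.4 Circuit complexity with a loader

**Theorem 3.** *In the loader model, the threshold rule can be applied with error at most $\varepsilon$ using $2k-1$ calls and $O(q+\min\{n,\log(1/\varepsilon)\})$ gates. For $0\le\varepsilon<1/(4k^2)$, every circuit needs at least*

$$\tfrac13\big(q+\min\{n,\log_2(1/\varepsilon)\}\big)-O(1)$$

*gates, however many calls it makes. For $\varepsilon=0$ the minimum is read as $n$.*

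*Proof.* Use the loader circuit of Sect. 3.3 with $\ell=\min\{n,\lceil\log_2(8r/\varepsilon)\rceil\}$. It has $O(q+\ell)$ gates and is exact when $\ell=n$. Otherwise it segments each $2^\ell\times2^\ell$ tile cyclically. A label can be wrong only if its window crosses a tile boundary, which happens for at most a fraction $4r2^{-\ell}$ of the pixels. The error is at most $8r2^{-\ell}\le\varepsilon$.

For the lower bound we count the qubits that some gate must touch. Consider a window with centre $L-2-Z$, with $m$ neighbours equal to $L-1$, and with $m-1$ neighbours equal to $0$. Call the last neighbour the *pivot*. By (2), the label is $0$ exactly when the pivot is $L-1$.

*Gray qubits.* Suppose qubit $i$ of $C$ is untouched by gates and is not the output qubit. Its Pauli $X$ operator commutes with the circuit, so we may measure that operator at the start. With probability $1/2$ the outcome is $+1$. The resulting output $\rho^+$ is then independent of bit plane $i$.

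Let $f$ and $f'$ carry the pattern above in every block, with pivots $L-1$ and $L-1-2^i$ respectively, and let them agree elsewhere. They share $\rho^+$, which must have fidelity at least $1-2\varepsilon$ with both targets $g$ and $g'$. Thus

$$2-4\varepsilon\le1+|\langle g|g'\rangle|\le2-1/k^2,$$

a contradiction. At least $q-1$ gray qubits are touched.

*Position qubits.* Choose $w\in W\setminus\{0\}$, and suppose by symmetry that its row offset is nonzero. Let $r<2^j<2^n$. At least $N/2^{j+1}$ centres $x$ have row bit $j$ equal to $0$ while $x+w$ has that bit equal to $1$. Among them choose a set $X$ with disjoint windows and $|X|\ge N/(2^{j+1}k^2)$.

Let $f$ and $f'$ carry the pattern in these windows, with pivot $x+w$ equal to $L-1$ and $0$ respectively, and let them agree elsewhere. They agree wherever row bit $j$ is $0$. If no gate touches this qubit, its value is conserved, so the two outputs coincide on the subspace where it is $0$.

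Let $\Pi$ project onto the span of $|g(x)\rangle|x\rangle$ for $x\in X$. Since $\Pi|g'\rangle=0$, both outputs have weight at most $\varepsilon$ on $\Pi$. By (1), $|X|/N\le4\varepsilon/(1-\varepsilon)\le8\varepsilon$.

Every row bit $j<n$ with $r<2^j<1/(16k^2\varepsilon)$ must therefore be touched. Each gate touches at most three qubits, which gives the bound. $\square$

Table 1 compares the results for the cross window. The exact $O(n+q)$ gate count follows from known adders and is not claimed as new.

**Table 1.** Bounds for the five-pixel cross. Copy bounds are for small fixed error.

| Task and resource | Earlier bounds | This paper |
|---|---|---|
| Segmentation with a loader, gates | $O(n^2+q)$ [4]; $O(n+q)$ with linear shifts [5,14] | $\Theta(q+\min\{n,\log(1/\varepsilon)\})$ |
| Segmented state, copies | $O(N)$ by measuring the image; $\Omega(N^{2/3})$ from [13] at fixed $q$ | $\Theta(\min\{N,LN^{4/5}\})$ |
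| One labelled pixel, copies at fixed $q$ | $O(N^{4/5})$ by sampling a full window; $\Omega(N^{2/3})$ from [13] | $\Theta(N^{3/4})$ |

## 5. Conclusion

We have determined the cost of local adaptive threshold segmentation in both input models. With a callable loader, the $O(n^2+q)$ count of Wang and Liu improves to an optimal count that is independent of the image size at fixed error.

Without a loader, no algorithm polynomial in $n$ exists, even for one measured pixel. Coherent alignment nevertheless produces the segmented state from an optimal number of copies. At fixed bit depth, both its copy count and its gate count are sublinear in the number of pixels.

These bounds do not include the cost of building the loader or producing the copies. The error thresholds in the lower bounds are small and have not been optimized. The joint dependence of readout on $N$ and $L$, and the best fidelity attainable with fewer copies, remain open.
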